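\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notat}{Notations and conventions}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\Qgr}{\operatorname{Q}_{\mathrm{gr}}}
\newcommand{\HSpec}{H\text{-}\!\Spec}
\newcommand{\USpec}{U\text{-}\!\Spec}
\newcommand{\TSpec}{T\text{-}\!\Spec}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
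\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\,{:}\,}

\begin{document}

\title{Actions of Quantized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the quantized enveloping algebra of a reductive group with maximal torus $T$ and Weyl group $W$, at a parameter that is not a root of unity. For a rational action of $U$ on an arbitrary associative algebra $A$, we show that every $U$-stratum of $\Spec A$ contains at most $|W|^2$ primes that are $T$-stable. The stratum is thus a finite union of spectra of Laurent polynomial algebras, whose dimensions we determine. We deduce a criterion for the Dixmier-M{\oe}glin equivalence in terms of $U$-stable primes, and we establish the equivalence for all quantum homogeneous spaces and quantum spherical varieties over an uncountable algebraically closed field.
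\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $H$ be a Hopf algebra over an algebraically closed field $\kk$ and let $A$ be a left $H$-module algebra. Every ideal $\fa$ of $A$ contains a largest $H$-stable ideal, its \emph{$H$-core}
\[
\fa\by H=\{a\in A\mid H.a\subseteq \fa\}.
\]
A proper $H$-stable ideal is \emph{$H$-prime} if it contains no product of two strictly larger $H$-stable ideals. The core of a prime ideal belongs to the set $\HSpec A$ of $H$-primes, and so $\Spec A$ is partitioned into the \emph{$H$-strata}
\[
\Spec_I A=\{P\in\Spec A\mid P\by H=I\}\qquad (I\in\HSpec A).
\]
For torus actions on noetherian algebras, the strata were described by Goodearl and Letzter \cite{GL00}. Lorenz treated rational actions of algebraic groups on arbitrary algebras, together with their effect on rational and locally closed primes \cite{L08}, \cite{L09}. Lorenz, Nguyen and Yammine \cite{LNY} extended the description of the strata to integral actions of cocommutative Hopf algebras. As further goals, they named non-cocommutative Hopf algebras, rationality, and the Dixmier-M{\oe}glin equivalence.

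This article carries out that program for quantized enveloping algebras. The outcome differs sharply from the cocommutative case: on any algebra, the stratification given by the whole quantum group agrees with the one given by its maximal torus up to a uniformly bounded finite ambiguity.

\subsection{}
\label{SS:IntroU}
Let $G$ be a connected reductive group with maximal torus $T$, character lattice $X$, simple roots $\alpha_i$ and Weyl group $W$. Fix a $W$-invariant inner product on $X_\QQ=X\otimes\QQ$ with $(\alpha_i,\alpha_i)\in2\ZZ$, and a lattice $Y\subseteq X_\QQ$ of full rank that contains the roots and satisfies $(X,Y)\subseteq\ZZ$. Let $q\in\kk^\times$ not be a root of unity. We write $U$ for the quantized enveloping algebra with generators $E_i$, $F_i$ and $K_\mu$ $(\mu\in Y)$, and $\cO_q(G)$ for the quantized coordinate ring \cite{BG}, \cite{Ja}.

An action of $U$ on $A$ is \emph{rational} if it is locally finite and $A=\bigoplus_{\lambda\in X}A_\lambda$, with $K_\mu$ acting on $A_\lambda$ by $q^{(\lambda,\mu)}$. These are the actions that come from coactions of $\cO_q(G)$. The grading gives an action of $T$ on $A$, and $\TSpec A$ is the set of graded prime ideals. The $U$-stratum of $I$ is the disjoint union of the $T$-strata of the members of
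\[
\Omega_I=\{J\in\TSpec A\mid J\by U=I\}.
\]
Each $I\in\USpec A$ turns out to be prime. The action of $U$ extends to the symmetric ring of quotients $\Q(A/I)$, and the central $U$-invariants of this ring form a field, $\kk_I$. We regard $\bW=W\times W$ as a Coxeter group, with length $\ell$ and Bruhat order $\le$. It acts on $X_\QQ\oplus X_\QQ$, whose diagonal subspace will be denoted by $\fd$.

\begin{thm}
\label{T:Strat}
Let $U$ act rationally on an arbitrary $\kk$-algebra $A$ and let $I\in\USpec A$. Then $I$ is prime and
\[
|\Omega_I|\le |W|^2 .
\]
More precisely, there are a subset $\bW_I\subseteq\bW$, a surjection $\bW_I\to\Omega_I$, $w\mapsto J_w$, and a subspace $\fn_I\subseteq X_\QQ\oplus X_\QQ$ such that the following hold for all $v,w\in\bW_I$:
\begin{enumerate}
\item[(i)] $J_v\subseteq J_w$ if and only if $J_v=J_{v'}$ for some $v'\in\bW_I$ with $v'\le w$.
\item[(ii)] The $T$-stratum of $J_w$ is order isomorphic to $\Spec\kk_I[z_1^{\pm1},\dots,z_d^{\pm1}]$, where $d=\dim(w\fn_I\cap\fd)$.
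\item[(iii)] $J_w$ is completely prime if and only if $I$ is.
\item[(iv)] If $A$ is noetherian and $l=\ell(w)$, then
\[
\Fract(A/I)\cong\Fract\big((A/J_w)[\theta_1^{\pm1};\sigma_1]\cdots[\theta_l^{\pm1};\sigma_l]\big),
\]
where the variables $\theta_j$ are homogeneous and each $\sigma_j$ is one of the $K_{\alpha_i}$.
\end{enumerate}
\end{thm}

The bound is attained by $A=\cO_q(G)$. It has no analog for $q=1$: the algebra $\cO(G)$ has a single $G$-stratum, which contains infinitely many $T$-stable primes unless $G=T$.

\subsection{}
A prime $P$ of $A$ is \emph{rational} if the center of $\Q(A/P)$ is $\kk$. Similarly, we call $I\in\USpec A$ \emph{$U$-rational} if $\kk_I=\kk$. The \emph{Dixmier-M{\oe}glin equivalence} holds for $A$ if the primitive ideals, the rational ideals and the locally closed points of $\Spec A$ coincide. We say that $A$ satisfies the \emph{Nullstellensatz} if all primes are intersections of primitive ideals and all primitive ideals are rational. This is so for noetherian algebras of countable dimension over an uncountable field \cite[Chapter II.7]{BG}.

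\begin{thm}
\label{T:Rat}
Let $U$ act rationally on a $\kk$-algebra $A$.
\begin{enumerate}
\item[(a)] The map $P\mapsto P\by U$ sends the rational ideals of $A$ onto the $U$-rational ideals. Its fiber over $I$ consists of exactly $|\Omega_I|$ orbits of $T$.
\item[(b)] A $U$-rational ideal $I$ is locally closed in $\USpec A$ if and only if all rational ideals in $\Spec_IA$ are locally closed in $\Spec A$.
\item[(c)] Assume that $A$ satisfies the Nullstellensatz. Then the Dixmier-M{\oe}glin equivalence holds for $A$ if and only if every $U$-rational ideal is locally closed in $\USpec A$.
\end{enumerate}
\end{thm}

\subsection{}
By Theorem~\ref{T:Strat}, $\TSpec A$ is finite precisely when $\USpec A$ is finite. Finiteness of $\TSpec A$ is the key hypothesis of the theory in \cite{GL00}, and general criteria for it have been sought; see \cite[Chapter II.10]{BG} and \cite{L09}. It was known for $\cO_q(G)$ \cite{HL}, \cite{Jo}, for suitable iterated Ore extensions \cite{GL00}, and for quantum flag varieties \cite{Gor}, \cite{Ya10}, among others. The proofs depend on the commutation relations of the algebra at hand. The same is true of the known formulas for the dimensions of $T$-strata \cite{BCL}, \cite{Jo}, \cite{Ya14}. Theorem~\ref{T:Strat} requires no information about relations.

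We apply it to two classes of algebras. A \emph{quantum homogeneous space} is a right coideal subalgebra of $\cO_q(G)$ over which $\cO_q(G)$ is faithfully flat on both sides; see \cite{MS} for many examples. By a \emph{quantum spherical variety} we mean a noetherian algebra with a rational $U$-action that is multiplicity free and whose subalgebra $\{a\mid E_i.a=0\text{ for all }i\}$ is a finitely generated domain.

\begin{cor}
\label{C:DME}
A quantum homogeneous space has at most $|W|^2$ graded primes, all of them completely prime. A quantum spherical variety has finitely many graded primes. If $\kk$ is uncountable, then algebras of either kind satisfy the Dixmier-M{\oe}glin equivalence and have finitely many $T$-orbits of primitive ideals.
\end{cor}

The method also yields the quantum Gelfand-Kirillov property for every coideal subalgebra of $\cO_q(G)$. For earlier results of this kind, see \cite{Cal}, \cite{Cau}, \cite{Jo95}. The classical counterpart is false, since $\mathrm{GL}_n/\Pi$ need not be a rational variety for a finite subgroup $\Pi$ \cite{Sa}.

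\begin{cor}
\label{C:GK}
Every right coideal subalgebra of $\cO_q(G)$ is an Ore domain having the same division ring of fractions as a quantum torus whose parameters are powers of $q$.
\end{cor}

\subsection{}
\label{SS:Generic}
The relations of $U$ are needed only for the assertions that involve $W$. Let us call a Hopf algebra $H$ \emph{generic} if it is generated by an abelian group $\Gamma$ of grouplike elements and finitely many elements $x_s$ $(s\in\Sigma)$ with
\[
\Delta x_s=x_s\otimes1+g_s\otimes x_s,\qquad gx_sg^{-1}=\alpha_s(g)x_s\quad(g\in\Gamma).
\]
Here $g_s\in\Gamma$, and $\alpha_s$ is a character of $\Gamma$ such that $\alpha_s(g_s)$ is not a root of unity. Quantum Kac-Moody algebras at non-roots of unity are generic, as are their multiparameter versions. An action of $H$ is \emph{rational} if it is locally finite and $A$ is the sum of the $\Gamma$-eigenspaces $A_\lambda$ $(\lambda\in X)$ for some free abelian group $X$ of characters that has finite rank and contains all $\alpha_s$. We put $T=\Hom(X,\kk^\times)$ and define $\Omega_I$ and $\kk_I$ as before.

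\begin{thm}
\label{T:Generic}
Let a generic Hopf algebra $H$ act rationally on an algebra $A$ whose chains of prime ideals have bounded length. Then, for every $I\in\HSpec A$, the set $\Omega_I$ is finite and the $T$-strata of its members are order isomorphic to spectra of Laurent polynomial algebras over $\kk_I$. Moreover, Theorem~\ref{T:Rat} holds with $H$ in place of $U$.
\end{thm}

\subsection{}
Section~\ref{S:Graded} collects background on graded prime algebras. The main work is done in Section~\ref{S:Skew}, where we show that taking the core with respect to a single $x_s$ is at most two-to-one on graded primes and compare the two primes in a fiber. Sections~\ref{S:Strata} and~\ref{S:Rat} assemble these steps.

Several ideas are borrowed. Section~\ref{S:Skew} rests on Cauchon's deleting derivations map \cite{Cau}, whose iterates are versions of Feigin's homomorphisms \cite{Jo95}. Lemma~\ref{L:Ore} adapts the analysis of $q$-skew Ore extensions in \cite{GL94}, \cite{GL00} to algebras without chain conditions, by the standard method of X-inner skew derivations; see \cite{KP}. Stability of the prime radical under $q$-skew derivations was studied in \cite{BeG}. The combinatorics in Section~\ref{S:Strata} is modeled on the theory of Borel orbits due to Richardson and Springer \cite{RS} and Knop \cite{Kn}. For the related geometry of Poisson homogeneous spaces, see \cite{EL}.

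\begin{notat}
The field $\kk$ is algebraically closed, of any characteristic. Algebras are associative and unital, and ``noetherian'' and ``Goldie'' are two-sided conditions. Throughout,
\begin{itemize}
\item[] $X$ is a free abelian group of finite rank, and ``graded'' means $X$-graded;
\item[] $T=\Hom(X,\kk^\times)$, with $\tau\in T$ acting in degree $\lambda$ by the scalar $\langle\lambda,\tau\rangle$.
\end{itemize}
Since $X$ can be ordered, primeness of a graded ideal can be tested on homogeneous elements. In particular, the largest graded ideal $P\by T$ inside a prime $P$ is prime.
\end{notat}

\section{Generalities on graded prime algebras}
\label{S:Graded}

\subsection{The symmetric ring of quotients}
Let $R$ be a prime algebra. We use the following properties of its symmetric ring of quotients $\Q R$ \cite[\S10]{Pa}, in which $D$ stands for a nonzero ideal of $R$.
\begin{enumerate}
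\item[(Q1)] Each $u\in\Q R$ satisfies $Du+uD\subseteq R$ for some $D$. If $u\ne0$, then $Du\neq0$ and $uD\ne0$ for all $D$.
\item[(Q2)] If $f,g\colon D\to R$ are maps with $f(a)b=a\,g(b)$ for all $a,b\in D$, then $f(a)=au$ and $g(b)=ub$ for some $u\in\Q R$.
\item[(Q3)] Let $B\supseteq R$ be an algebra in which every $D$ has zero left and right annihilator. Then the elements $x\in B$ with $Dx+xD\subseteq R$ for some $D$ form a subalgebra, and this subalgebra embeds into $\Q R$ over $R$.
\end{enumerate}
In (Q2), primeness forces $f$ and $g$ to be left and right $R$-linear, respectively. Property (Q3) follows from the other two. By (Q1), $\Q R$ is a domain if $R$ is. If $R$ is Goldie, then $\Q R\subseteq\Fract R$.

Now let $R$ be graded as well. We say that $u\in\Q R$ is \emph{homogeneous of degree $\gamma$} if the ideal in (Q1) can be chosen graded, with $D_\lambda u+uD_\lambda\subseteq R_{\lambda+\gamma}$ for all $\lambda$. These elements span a graded subalgebra $\Qgr R$ containing $R$.

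\subsection{Normalizing elements}
An element $u\in\Qgr R$ has \emph{type} $(\tau,\gamma)\in T\times X$ if it is homogeneous of degree $\gamma$ and $ur=\tau(r)u$ for all $r\in R$. The next lemma is a graded form of familiar facts on X-inner automorphisms \cite[\S12]{Pa}.

\begin{lem}
\label{L:Type}
\begin{enumerate}
\item[(a)] A nonzero element $u$ of type $(\tau,\gamma)$ is a unit of $\Qgr R$, and $ux=\tau(x)u$ for all $x\in\Qgr R$. Consequently, $\langle\gamma,\tau\rangle=1$.
\item[(b)] Let $a,b\in R$ be nonzero and homogeneous. Assume that $bra=\kappa\,\tau(ar)b$ for all $r\in R$, with fixed $\tau\in T$ and $\kappa\in\kk^\times$. Then $b=ua$ for some $u$ of type $(\tau,\deg b-\deg a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a graded $D$ as in (Q1), $Du=uD$ is a nonzero graded ideal of $R$. The left and right annihilators of $u$ in $R$ are ideals and hence vanish. The maps $du\mapsto d$ and $ud\mapsto d$ therefore define a homogeneous inverse of $u$ by (Q2). If $x\in\Qgr R$ and $d,xd\in R$, then $uxd=\tau(xd)u=\tau(x)ud$. Thus $ux=\tau(x)u$ by (Q1). Taking $x=u$ gives $\langle\gamma,\tau\rangle=1$.

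(b) Define $g\colon RaR\to R$ by $g(\sum x_jay_j)=\sum\tau(x_j)by_j$. This makes sense, because $\sum x_jay_j=0$ implies $\kappa\,\tau(ar)\sum\tau(x_j)by_j=br\sum x_jay_j=0$ for all $r$. Now apply (Q2) to $g$ and $f=g\circ\tau^{-1}$.
\end{proof}

By part (a), the types of nonzero elements form a subgroup
\[
N(R)\subseteq T\times X,
\]
and the elements of type $(1,0)$ form a field, $\cC_0(R)$.

\subsection{Torus strata}
\label{SS:Torus}
Let $A$ be a graded algebra and $J\in\TSpec A$. The elements of type $(1,\gamma)$ in $\Qgr(A/J)$ are exactly the central elements of $\Q(A/J)$ on which $T$ acts by $\gamma$. Together they span a Laurent polynomial algebra $Z_J$ over $\cC_0(A/J)$. Its number of variables is the rank of the lattice $\{\gamma\mid(1,\gamma)\in N(A/J)\}$. The following results hold without finiteness assumptions on $A$.
\begin{enumerate}
\item[(T1)] The $T$-stratum of $J$ is order isomorphic to $\Spec Z_J$; see \cite{L14} and \cite[\S3.4]{LNY}.
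\item[(T2)] This stratum contains rational ideals if and only if $\cC_0(A/J)=\kk$, and they then form one $T$-orbit \cite{L08}.
\item[(T3)] A rational ideal $P$ is locally closed in $\Spec A$ if and only if $P\by T$ is locally closed in $\TSpec A$ \cite{L09}.
\end{enumerate}

\section{The case of one skew derivation}
\label{S:Skew}

In this section, $A$ is a graded algebra, $\sigma\in T$, and $\delta$ is a locally nilpotent linear operator on $A$ that is homogeneous of degree $\alpha\in X$. We assume that
\[
\delta(ab)=\delta(a)b+\sigma(a)\delta(b)\qquad(a,b\in A)
\]
and that $p=\langle\alpha,\sigma\rangle$ is not a root of unity. Note that $\sigma\delta=p\,\delta\sigma$. The largest $\delta$-stable ideal inside a graded ideal $\fa$ is the graded ideal
\[
\fa\by\delta=\{a\in A\mid\delta^na\in\fa\text{ for all }n\ge0\}.
\]

\subsection{The Cauchon map}
\label{SS:Cauchon}

\subsubsection{}
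Put $\delta_n=\delta^n/\prod_{j=1}^n(1-p^{-j})$. The $q$-binomial theorem gives
\begin{equation}
\label{E:Leibniz}
\delta_n(ab)=\sum_{i+j=n}\sigma^j\delta_i(a)\,\delta_j(b).
\end{equation}
Let $B=A[\theta^{\pm1};\sigma]$ be the skew Laurent algebra, with $\theta a=\sigma(a)\theta$ and $\deg\theta=\alpha$. Following \cite{Cau}, define
\[
\Phi\colon A\to B,\qquad \Phi a=\sum_{n\ge0}\theta^{-n}\delta_n(a).
\]

\begin{lem}
\label{L:Cauchon}
The map $\Phi$ is an embedding of graded algebras, and
\[
\theta\,\Phi a=\Phi(\sigma a)\,\theta+\Phi(\delta a)\quad(a\in A),\qquad
B=\bigoplus_{n\in\ZZ}(\Phi A)\theta^n=\bigoplus_{n\in\ZZ}\theta^n(\Phi A).
\]
\end{lem}

\begin{proof}
Multiplicativity restates \eqref{E:Leibniz}. Since $\sigma^{-1}\delta_n\sigma=p^{-n}\delta_n$, we have
\[
\theta\,\Phi a-\Phi(\sigma a)\theta=\sum_{n\ge1}\theta^{1-n}(1-p^{-n})\delta_n(a)=\Phi(\delta a).
\]
The term of highest $\theta$-degree in $\Phi a$ is $a$. So $\Phi$ is injective and both sums are direct. They contain each homogeneous $a\in A$, by induction on the least $m$ with $\delta^ma=0$, and hence they equal $B$.
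\end{proof}

\subsubsection{}
Let $S=A[\theta;\sigma,\delta]$ be the Ore extension, with $\theta a=\sigma(a)\theta+\delta(a)$. By the lemma, $\Phi$ extends to an embedding $S\to B$, $\theta\mapsto\theta$. Every element of $B$ is moved into the image by a large power of $\theta$, on either side. For a graded ideal $\fa$ of $A$, put
\[
B_\fa=B/\fa B=(A/\fa)[\theta^{\pm1};\sigma],\qquad \fa^\sharp=\Ker(S\to B_\fa).
\]
Since $\fa B$ is recovered from $\fa^\sharp$ by inverting $\theta$, we have
\begin{equation}
\label{E:Sharp}
\fa^\sharp\cap A=\fa\by\delta,\qquad\quad \fa\subseteq\fb\iff\fa^\sharp\subseteq\fb^\sharp .
\end{equation}
If $\fa$ is $\delta$-stable, then $\fa^\sharp=\fa S$ by Lemma~\ref{L:Cauchon} for $A/\fa$. We will always view $A/(\fa\by\delta)$ as a subalgebra of $B_\fa$ by means of $\Phi$.

\subsubsection{}
Let $J$ be a graded prime and $R=A/(J\by\delta)$. Consider the algebras
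\[
R\subseteq B_J\subseteq\widehat B_J:=\Qgr(A/J)[\theta^{\pm1};\sigma].
\]
For $0\neq x\in\widehat B_J$, let $x_*$ be its term of highest $\theta$-degree. Elements of $R$ have $\theta$-degree at most $0$, and their constant terms exhaust $A/J$. As $A/J$ is prime, it follows that for all nonzero $x,x'\in\widehat B_J$ there is a homogeneous $r\in R$ of $\theta$-degree $0$ with
\begin{equation}
\label{E:Dense}
(xrx')_*=x_*r_*x'_*\ne0 .
\end{equation}
In particular, \emph{$J\by\delta$ is prime}; this is the argument of \cite[\S4.3]{LNY}. Moreover, (Q3) applies to $R\subseteq\widehat B_J$.

\subsection{Unstable primes}

\begin{lem}
\label{L:Ore}
Assume that $A$ is prime and that $L$ is a nonzero graded ideal of $S$ with $L\cap A=0$.
\begin{enumerate}
\item[(a)] There is a unique $e\in\Qgr A$ of degree $\alpha$ with $\delta r=er-\sigma(r)e$ for all $r\in A$. Thus $S$ embeds into $(\Qgr A)[y;\sigma]$ by $\theta\mapsto y+e$.
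\item[(b)] If some element of $L$ has a nonzero coefficient of $y^i$, then $cy^i\in L$ for some nonzero homogeneous $c\in A$.
\item[(c)] $L$ lies in the kernel of the homomorphism $\pi\colon S\to\Qgr A$ over $A$ with $\pi\theta=e$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $n\ge1$ be the least $\theta$-degree of a nonzero element of $L$. The coefficients of $\theta^n$ in the elements of $L$ of $\theta$-degree at most $n$ form a nonzero graded ideal $D$ of $A$. Each $a\in D$ comes from a unique element $a\theta^n+\varphi(a)\theta^{n-1}+\cdots$ of $L$, and $\varphi$ is left $A$-linear of degree $\alpha$. With $\nu=1+p+\dots+p^{n-1}\ne0$, we have
\[
\theta^n\sigma^{1-n}(r)=\sigma(r)\theta^n+\nu\,\delta(r)\theta^{n-1}+\cdots\qquad(r\in A).
\]
Therefore $\varphi(a\sigma(r))=\nu a\,\delta(r)+\varphi(a)r$, and $f=-\nu^{-1}\varphi$ satisfies
\[
f(a)r=f(a\sigma(r))+a\,\delta(r)\qquad(a\in D,\ r\in A).
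\]
So (Q2) applies to $f$ and $g=f\circ\sigma+\delta$. It yields $e$ of degree $\alpha$ with $D(er-\sigma(r)e-\delta r)=0$, as required. The difference of two such elements has type $(\sigma,\alpha)$ and hence is zero by Lemma~\ref{L:Type}(a). The map $\theta\mapsto y+e$ respects the defining relations of $S$ and preserves leading coefficients.

(b) Among the homogeneous $h=\sum c_jy^j\in L$ with $c_i\ne0$, choose one with the fewest terms. After a left multiplication, we may assume that all $c_j\in A$. Suppose that $c_j\ne0$ for some $j\ne i$. For homogeneous $r\in A$, the element
\[
c_j\sigma^j(r)\,h-h\,r\sigma^{-j}(c_j)\in L
\]
has no term in $y^j$. By minimality, it has none in $y^i$ either; so
\[
c_j\sigma^j(r)c_i=c_i\sigma^i(r)\sigma^{i-j}(c_j).
\]
Lemma~\ref{L:Type}(b) now provides a nonzero element of type $(\sigma^{j-i},(j-i)\alpha)$. Then $p^{(j-i)^2}=1$ by Lemma~\ref{L:Type}(a), a contradiction.

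(c) The map $\pi$ takes the coefficient of $y^0$. So (c) is the case $i=0$ of (b).
\end{proof}

\begin{prop}
\label{P:Birational}
Let $J$ be a graded prime of $A$ that is not $\delta$-stable. Put $I=J\by\delta$ and $R=A/I$.
\begin{enumerate}
\item[(a)] The subalgebra $R[\theta]\subseteq B_J$ embeds into $\Qgr R$ as a graded algebra over $R$.
\item[(b)] Every graded ideal of $S/IS$ that meets $R$ trivially lies in $J^\sharp/IS$.
\item[(c)] $J$ is completely prime if and only if $I$ is.
\item[(d)] If $R$ is Goldie, then $R\subseteq B_J\subseteq\Fract R$, compatibly with the action of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{E:Sharp}, $L=J^\sharp/IS$ is a nonzero graded ideal of $S/IS=R[\theta;\sigma,\delta]$ with $L\cap R=0$. Let $e$, $y$ and $\pi$ be as in Lemma~\ref{L:Ore} for $R$. By part (b) of that lemma, there are $n\ge1$ and a nonzero graded ideal $D$ of $R$ with $Dy^n\subseteq L$. We may also assume that $De+eD\subseteq R$. Then $Dy$ is an $R$-subbimodule of $S/IS$ with $(Dy)^n\subseteq L$. Its image in $B_J$ is nilpotent and hence zero by \eqref{E:Dense}. Thus, for $d\in D$, the following equalities hold in $B_J$:
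\[
d\theta=de\in R,\qquad \theta d=\sigma(d)\theta+\delta(d)=ed\in R .
\]
By (Q3), $R[\theta]$ embeds into $\Q R$ with $\theta\mapsto e$. This proves (a) and shows that $L=\Ker\pi$. Since $e$ is unique, (b) follows from Lemma~\ref{L:Ore}(c).

Finally, $B_J$ is the two-sided Ore localization of $R[\theta]$ at the powers of $\theta$. If $R$ is a domain, then so are $\Q R$, $R[\theta]$, $B_J$ and $A/J$ in turn. If $A/J$ is a domain, then so are $B_J$ and $R$. If $R$ is Goldie, then $e$ annihilates no nonzero element of $R$ and so is a unit of $\Fract R$. Hence the embedding in (a) extends to $B_J$.
\end{proof}

\subsection{The lifting property}

\begin{prop}
\label{P:Lift}
Let $J$ be a graded prime of $A$ that is not $\delta$-stable. Then, for every graded ideal $\fa$,
\[
\fa\subseteq J\iff \fa\by\delta\subseteq J\by\delta .
\]
In particular, $J$ and $J\by\delta$ are the only graded primes with core $J\by\delta$.
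\end{prop}

\begin{proof}
Only $\Leftarrow$ needs proof. Put $I=J\by\delta$. We may assume that $\fa\by\delta=0$; so $A\subseteq B_\fa$ via $\Phi$. Consider the $A$-subbimodules
\[
M_n=\sum_{j=0}^nI\theta^j=\sum_{j=0}^n\theta^jI\subseteq B_\fa .
\]
It suffices to show that $A\cap M_n=I$ for all $n$. Indeed, this says that the image of $\fa^\sharp$ in $S/IS$ meets $A/I$ trivially. Then $\fa^\sharp\subseteq J^\sharp$ by Proposition~\ref{P:Birational}(b), and $\fa\subseteq J$ by \eqref{E:Sharp}.

Suppose that $a\in(A\cap M_n)\setminus I$ with $n$ minimal; so $n\ge1$. Extend $\delta$ to a $\sigma$-derivation of $B_\fa$ by $\delta x=\theta x-\sigma(x)\theta$. Formula \eqref{E:Leibniz} remains valid, and $t=\theta^{-1}$ satisfies $\delta(t^j)=(1-p^{-j})t^{j-1}$. Hence
\[
M'=t^nM_n=\sum_{j=0}^nt^jI
\]
is $\delta$-stable. Let $m$ be maximal with $\delta_m(a)\notin I$, and expand $\delta_{n+m}(t^na)\in M'$ by \eqref{E:Leibniz}. The terms with $j<m$ vanish and those with $j>m$ lie in $M'$. The remaining term is $\delta_m(a)$, which must therefore lie in $M'$. Subtracting an element of $I$, we obtain
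\[
b\in A\setminus I\quad\text{with}\quad b\in\sum_{j=1}^nt^jI .
\]
Now $\theta^nb\in M_{n-1}$, and so $M_nb\subseteq M_{n-1}$. It follows that $aAb\subseteq A\cap M_{n-1}=I$, contrary to the primeness of $I$.

For the last assertion, two unstable graded primes with the same core contain each other.
\end{proof}

\subsection{Normalizing elements of the core}

\begin{prop}
\label{P:Types}
Let $J$ be a graded prime of $A$ that is not $\delta$-stable and let $I=J\by\delta$. Then $\cC_0(A/I)\cong\cC_0(A/J)$ over $\kk$, and $N(A/I)$ consists of the pairs $(\tau\sigma^n,\gamma+n\alpha)$ such that $(\tau,\gamma)\in N(A/J)$, $n\in\ZZ$ and
\begin{equation}
\label{E:Cond}
p^n\langle\alpha,\tau\rangle\langle\gamma,\sigma\rangle=1 .
\end{equation}
\end{prop}

\begin{proof}
Put $R=A/I$. Let $0\ne u\in\Qgr(A/J)$ have type $(\tau,\gamma)$, and put $z=u\theta^n\in\widehat B_J$ and $\tau'=\tau\sigma^n$. If $\eta$ denotes the left-hand side of \eqref{E:Cond}, then
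\begin{equation}
\label{E:z}
zx=\eta^{-j}\tau'(x)z\qquad\big(x\in\Qgr(A/J)\,\theta^j\big).
\end{equation}
Assume that $\eta=1$. Then $D=\{r\in R\mid rz\in R\}$ is a graded ideal of $R$, and $zD=Dz$. To see that $D\ne0$, choose $0\ne x\in B_J$ with $xz\in B_J$. For large $m$, both $\theta^mx$ and $\theta^mxz$ lie in $R[\theta]\subseteq\Q R$. By (Q1), some $d\in R$ satisfies $0\ne d\theta^mx\in D$. Now (Q3) shows that $z$ defines a nonzero element of $\Qgr R$, of type $(\tau',\gamma+n\alpha)$. The case $(\tau,\gamma)=(1,0)$, $n=0$ gives an embedding of fields $\cC_0(A/J)\to\cC_0(R)$.

Conversely, let $0\ne c\in\Qgr R$ have type $(\tau',\gamma')$. Take any nonzero homogeneous $a\in R$ with $b=ca\in R$, and write $a_*=\bar a\theta^i$ and $b_*=\bar b\theta^{i+n}$. By Lemma~\ref{L:Type}(a), $bra=\tau'(ar)b$ for all $r\in R[\theta]$. We let $r$ range over $R\theta^j$ and compare the terms of $\theta$-degree $2i+n+j$ to obtain
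\begin{equation}
\label{E:Top}
b_*\,x\theta^j\,a_*=\tau'(a_*\,x\theta^j)\,b_*\qquad(x\in A/J,\ j=0,1).
\end{equation}
For $j=0$, this is the hypothesis of Lemma~\ref{L:Type}(b) for $\bar a,\bar b\in A/J$ and $\tau=\tau'\sigma^{-n}$. Therefore $b_*=za_*$, where $z=u\theta^n$ and $u$ has type $(\tau,\gamma'-n\alpha)$. Substituting into \eqref{E:Top} and using \eqref{E:z}, we find $\eta^i=\eta^{i+1}=1$. Thus \eqref{E:Cond} holds, and the description of $N(R)$ follows.

If $c\in\cC_0(R)$ in the preceding paragraph, then $u$ has type $(\sigma^{-n},-n\alpha)$. So $p^{n^2}=1$, which gives $n=0$ and $u\in\cC_0(A/J)$. This shows that a nonzero element of $\cC_0(R)$ preserves the $\theta$-degree of any homogeneous element of $R$ that it multiplies into $R$. It also shows that $ca-ua\in\widehat B_J$ has smaller $\theta$-degree than $a$. By \eqref{E:Dense}, there is a homogeneous $d\in R$ with $du\in R$ and $d_*a_*\ne0$. Then $(c-u)da=d(ca-ua)$ lies in $R$ and has smaller $\theta$-degree than $da$. Hence $c-u=0$, and the embedding of fields is onto.
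\end{proof}

\section{Prime strata}
\label{S:Strata}

\subsection{Generic Hopf algebras}
\label{SS:Descent}
Let $H$ be generic and let it act rationally on $A$ (\S\ref{SS:Generic}). Each $x_s$ shifts degrees by $\alpha_s\neq0$ and acts locally finitely; so it is locally nilpotent. Thus Section~\ref{S:Skew} applies with $\delta=x_s$ and $\sigma=g_s$. For a graded ideal $\fa$, we write $\fa\by s=\fa\by x_s$. For a word $\bs=(s_1,\dots,s_l)$ in $\Sigma$, we put
\begin{equation}
\label{E:Word}
\fa\by\bs=(\cdots(\fa\by s_1)\cdots)\by s_l=\{a\in A\mid \kk[x_{s_1}]\cdots\kk[x_{s_l}].a\subseteq\fa\}.
\end{equation}
Inserting letters into $\bs$ can only make this ideal smaller. Since $H$ is pointed, its action on any module algebra extends to the symmetric ring of quotients \cite{Mo}.

\begin{lem}
\label{L:Prime}
The $H$-core of a prime ideal is prime, and the $H$-core of a semiprime ideal is semiprime. Every $I\in\HSpec A$ is a graded prime, and $\kk_I=\cC_0(A/I)$.
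\end{lem}

\begin{proof}
The $\Gamma$-stable ideals are the graded ones. For $P\in\Spec A$, the core $P\by H$ is therefore the intersection of the downward directed family of primes $(P\by T)\by\bs$. So it is prime. The semiprime case follows, because cores commute with intersections. Given $I\in\HSpec A$, local finiteness and Zorn's Lemma provide an ideal that is maximal among those with core $I$. Such an ideal is prime, and hence so is $I$.

A central $\Gamma$-invariant of $\Q(A/I)$ has type $(1,0)$; so $\kk_I\subseteq\cC_0(A/I)$. Conversely, let $c\in\cC_0(A/I)$ and $u=x_s.c$. Applying $x_s$ to $cr=rc$ gives $ur=(g_s.r)u$ for $r\in A/I$. If $u\ne0$, then $u$ is a unit and $g_s$ acts on $\Q(A/I)$ as conjugation by $u$. This contradicts $g_s.u=\alpha_s(g_s)u$. Hence $c$ is $H$-invariant.
\end{proof}

A \emph{descent} from $J\in\Omega_I$ is a word $(s_1,\dots,s_l)$ such that the graded primes $J_j=J\by(s_1,\dots,s_j)$ satisfy
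\[
J=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_l=I .
\]

\begin{prop}
\label{P:Descent}
Let $(s_1,\dots,s_l)$ be a descent from $J\in\Omega_I$.
\begin{enumerate}
\item[(a)] It is not a descent from any other member of $\Omega_I$.
\item[(b)] $l$ is the maximal length of a chain of graded primes between $I$ and $J$.
\item[(c)] $\cC_0(A/J)\cong\kk_I$, and $J$ is completely prime if and only if $I$ is.
\item[(d)] If all $A/J_j$ are Goldie, then
\[
\Fract(A/I)\cong\Fract\big((A/J)[\theta_1^{\pm1};g_{s_1}]\cdots[\theta_l^{\pm1};g_{s_l}]\big),\qquad\deg\theta_j=\alpha_{s_j}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Proposition~\ref{P:Lift}, $J_{j-1}$ is determined by $J_j$ and $s_j$.

(b) We use induction on $l$, the case $l=0$ being clear. Let $I=P_0\subsetneq\dots\subsetneq P_m=J$ be graded primes and put $s=s_1$. Let $j$ be maximal with $P_j\by s=P_j$; so $j<m$. Proposition~\ref{P:Lift} gives
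\[
P_0\subsetneq\dots\subsetneq P_j\subseteq P_{j+1}\by s\subsetneq\dots\subsetneq P_m\by s=J_1 .
\]
At least $m-1$ of these inclusions are strict. Thus $m-1\le l-1$.

(c) This follows from Propositions~\ref{P:Birational}(c) and~\ref{P:Types} and Lemma~\ref{L:Prime}.

(d) Put $R_j=A/J_j$. By Proposition~\ref{P:Birational}(d), there are $T$-equivariant inclusions $R_j\subseteq R_{j-1}[\theta_j^{\pm1};g_{s_j}]\subseteq\Fract R_j$. Adjoining $\theta_{j+1}^{\pm1},\dots,\theta_l^{\pm1}$, we see that the prime Goldie algebras $C_j=R_j[\theta_{j+1}^{\pm1};g_{s_{j+1}}]\cdots[\theta_l^{\pm1};g_{s_l}]$ satisfy $C_j\subseteq C_{j-1}\subseteq\Fract C_j$. Hence $\Fract C_l=\Fract C_0$.
\end{proof}

\subsection{The Hecke monoid}
\label{SS:Hecke}
We return to $H=U$, with comultiplication
\[
\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i .
\]
This Hopf algebra is generic. We index its generators by the set $\Sigma$ of simple reflections of $\bW$ as follows, with $r_i\in W$ denoting the reflection in $\alpha_i$:
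\[
(x_s,g_s,\alpha_s)=
\begin{cases}
(E_i,\ K_{\alpha_i},\ \alpha_i) & \text{for } s=(r_i,1),\\
(F_iK_{\alpha_i},\ K_{\alpha_i},\ -\alpha_i) & \text{for } s=(1,r_i).
\end{cases}
\]

\begin{lem}
\label{L:Hecke}
The idempotent operators $\fa\mapsto\fa\by s$ on graded ideals satisfy the braid relations of $\bW$. If $\bs$ is a reduced word for the longest element of $\bW$, then $\fa\by\bs=\fa\by U$.
\end{lem}

\begin{proof}
Let $U^+$, $U^-$ and $U^0$ be the subalgebras generated by the $E_i$, the $F_i$ and the $K_\mu$. For a reduced expression $r_{i_1}\cdots r_{i_n}$ of the longest element of $W$, one has
\begin{equation}
\label{E:Span}
U^-=\kk[F_{i_1}]\cdots\kk[F_{i_n}],\qquad U^+=\kk[E_{i_1}]\cdots\kk[E_{i_n}];
\end{equation}
see \cite{Jo}, \cite{Ka}. We recall the reason. Apply the first product to the highest weight vector of a finite-dimensional simple module $V(\lambda)$. The resulting subspace is stable under $U^+U^0$ and contains the lowest weight vector; so it is all of $V(\lambda)$. Any given weight space of $U^-$ maps injectively to $V(\lambda)$ for sufficiently dominant $\lambda$. This proves the first equality, and the second is symmetric.

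For graded $\fa$, we may replace $F_iK_{\alpha_i}$ by $F_i$ in \eqref{E:Word} and insert factors $U^0$. The rank $2$ case of \eqref{E:Span} then gives the braid relations within each factor of $\bW$. Operators from different factors commute, because $U^0\kk[E_i]\kk[F_j]=U^0\kk[F_j]\kk[E_i]$. The last assertion follows from \eqref{E:Span} and $U=U^0U^+U^-$.
\end{proof}

Thus we may define $\fa\by w=\fa\by\bs$ for any reduced word $\bs$ of $w\in\bW$. For an arbitrary word $\bs$, we have $\fa\by\bs=\fa\by v$, where $v$ is the Demazure product of $\bs$; a reduced word for $v$ occurs as a subword of $\bs$. By the subword property of the Bruhat order, $v\le w$ implies $\fa\by w\subseteq\fa\by v$.

\subsection{Proof of Theorem~\ref{T:Strat}}
The ideal $I$ is prime by Lemma~\ref{L:Prime}.

\subsubsection{}
\label{SSS:Labels}
Let $J\in\Omega_I$. By Lemma~\ref{L:Hecke}, $J\by w=I$ for some $w\in\bW$. Given any such $w$, delete from a reduced word for $w$ all letters at which the ideal does not change. What remains is a descent from $J$. Its length $h(J)$ depends only on $J$, by Proposition~\ref{P:Descent}(b). In particular, $\ell(w)\ge h(J)$. Let us call $w$ a \emph{label} of $J$ if $J\by w=I$ and $\ell(w)=h(J)$. The Demazure product $v$ of the descent just constructed satisfies $J\by v=I$, $v\le w$ and $\ell(v)\le h(J)$; so it is a label. Therefore,
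\begin{equation}
\label{E:Label}
J\by w=I\iff J\text{ has a label }v\le w .
\end{equation}
Every reduced word of a label of $J$ is a descent from $J$. By Proposition~\ref{P:Descent}(a), different members of $\Omega_I$ have no label in common. Let $\bW_I$ be the set of all labels and let $J_w$ be the ideal with label $w$. This defines a surjection $\bW_I\to\Omega_I$, whence $|\Omega_I|\le|W|^2$.

Applying Proposition~\ref{P:Lift} at each step of a descent from $J_w$, we obtain
\[
\fa\subseteq J_w\iff\fa\by w\subseteq I
\]
for every graded ideal $\fa$. For $\fa=J_v$, the right-hand side says that $J_v\by w=I$. So \eqref{E:Label} proves (i). Parts (iii) and (iv) are contained in Proposition~\ref{P:Descent}.

\subsubsection{}
It remains to prove (ii). View $K_\mu$ as the element of $T$ with $\langle\lambda,K_\mu\rangle=q^{(\lambda,\mu)}$. For a graded prime $J$, define
\[
\fn_J=\operatorname{span}_\QQ\{(\gamma+\mu,\ \gamma-\mu)\mid \mu\in Y,\ (K_\mu,\gamma)\in N(A/J)\}.
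\]
The spanning set is a group, and it meets $\fd$ in the vectors with $\mu=0$. Hence $\dim(\fn_J\cap\fd)$ is the number of variables of the algebra $Z_J$ in \S\ref{SS:Torus}. We claim that
\begin{equation}
\label{E:Reflect}
\fn_{J\by s}=s\,\fn_J\qquad\text{if } J\by s\ne J .
\end{equation}
Let $s=(r_i,1)$. For $\tau=K_\mu$, condition \eqref{E:Cond} reads $n(\alpha_i,\alpha_i)+(\gamma+\mu,\alpha_i)=0$. It has an integer solution $n$ once $(\mu,\gamma)$ is replaced by a suitable positive multiple. Proposition~\ref{P:Types} changes $(\mu,\gamma)$ into $(\mu+n\alpha_i,\gamma+n\alpha_i)$, and all pairs defining $\fn_{J\by s}$ arise in this way. The change fixes $\gamma-\mu$ and sends $\gamma+\mu$ to $\gamma+\mu+2n\alpha_i=r_i(\gamma+\mu)$. For $s=(1,r_i)$, the condition reads $n(\alpha_i,\alpha_i)=(\gamma-\mu,\alpha_i)$ and the new pair is $(\mu+n\alpha_i,\gamma-n\alpha_i)$. Now $\gamma+\mu$ is fixed and $\gamma-\mu$ is reflected. This proves \eqref{E:Reflect}.

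Along a descent from $J_w$, formula \eqref{E:Reflect} gives $\fn_I=w^{-1}\fn_{J_w}$. In view of Proposition~\ref{P:Descent}(c), $Z_{J_w}$ is therefore a Laurent polynomial algebra over $\kk_I$ in $\dim(w\fn_I\cap\fd)$ variables. Assertion (ii) now follows from (T1). \qed

\begin{example}
Let $G$ be simple and simply connected and let $A=\cO_q(G)$. The only $U$-prime is $0$. By \cite{Jo}, $A$ has exactly $|W|^2$ graded primes; so $w\mapsto J_w$ is a bijection $\bW\to\Omega_0$. The longest element corresponds to the kernel $J$ of the restriction map onto $\cO(T)=\kk[X]$. Here $\fn_J=\fd$, and hence $\fn_0=\fd$. For $w=(w_+,w_-)$, Theorem~\ref{T:Strat}(ii) returns the known dimension $\dim\Ker(w_+-w_-)$; see \cite{Ya14}.
\end{example}

\section{Rationality}
\label{S:Rat}

\subsection{Proof of Theorems~\ref{T:Rat} and~\ref{T:Generic}}

\subsubsection{}
Under the hypotheses of either theorem, every $\Omega_I$ is finite and each of its members has a descent. For $H=U$, this was shown in \S\ref{SSS:Labels}. In the setting of Theorem~\ref{T:Generic}, let $n$ bound the lengths of chains of primes. If $I\ne J\in\Omega_I$, then $J\by s\subsetneq J$ for some $s$. Repeating this step produces a descent of length at most $n$. So $|\Omega_I|\le\sum_{l=0}^n|\Sigma|^l$ by Proposition~\ref{P:Descent}(a). The description of the $T$-strata in Theorem~\ref{T:Generic} follows from Proposition~\ref{P:Descent}(c) and (T1). We now prove (a)--(c) of Theorem~\ref{T:Rat} in both settings.

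\subsubsection{}
We have $\cC_0(A/J)\cong\kk_I$ for all $J\in\Omega_I$. If $\kk_I\neq\kk$, then (T2) shows that $\Spec_IA$ contains no rational ideal. If $\kk_I=\kk$, then each $J\in\Omega_I$ contributes exactly one $T$-orbit of rational ideals. This is (a).

For (b), assume that $I$ is locally closed in $\HSpec A$. Then the intersection $I^+$ of all strictly larger $H$-primes is different from $I$. Let $J\in\Omega_I$. Since $I^+$ is $H$-stable, $I^+\not\subseteq J$. A graded prime that strictly contains $J$ either contains $I^+$ or belongs to the finite set $\Omega_I$. As $J$ is prime, the intersection of all these graded primes is not contained in $J$. Thus $J$ is locally closed in $\TSpec A$, and the rational ideals in its $T$-stratum are locally closed by (T3). Conversely, (T2) provides a rational $P$ with $P\by T=I$. If $P$ is locally closed, then $I$ is locally closed in $\TSpec A$ by (T3), and hence also in the subspace $\HSpec A$.

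Under the Nullstellensatz, locally closed primes are primitive and primitive ideals are rational. The Dixmier-M{\oe}glin equivalence then amounts to all rational ideals being locally closed. So (c) follows from (a) and (b). \qed

\subsection{Homogeneous spaces and spherical varieties}
The right coideal subalgebras of $\cO=\cO_q(G)$ are the subalgebras that are stable under the rational action $(u.f)(x)=f(xu)$ of $U$. The algebra $\cO$ is a noetherian domain of countable dimension. For simply connected semisimple groups, see \cite{BG}, \cite{Jo}. In general, $\cO$ is the identity component, for a grading by a finite group, of a Laurent polynomial extension of such an algebra.

\begin{proof}[Proof of Corollary~\ref{C:DME}]
Let $A\subseteq\cO$ be a quantum homogeneous space. By faithful flatness, $A$ is noetherian. If $\fa$ is a nonzero $U$-stable ideal of $A$, then $\fa\cO$ is a nonzero Hopf submodule of $\cO$. Hence $\fa\cO=\cO$, and faithful flatness gives $\fa=A$. So $\USpec A=\{0\}$. Since $A$ is a domain, Theorem~\ref{T:Strat} yields the first assertion.

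Next, let $A=\bigoplus_{\lambda\in\Lambda}V(\lambda)$ be a quantum spherical variety. By hypothesis, $\Lambda$ is a finitely generated monoid. The subspaces $\bigoplus_{\|\lambda\|\le n}V(\lambda)$ form an algebra filtration of polynomial growth. So $A$ is noetherian of finite Gelfand-Kirillov dimension, and its chains of primes have bounded length \cite[Chapter 3]{KL}. A $U$-stable ideal $\fa$ is determined by the set $\{\lambda\in\Lambda\mid V(\lambda)\subseteq\fa\}$. This set is an ideal of the monoid $\Lambda$, because products of highest weight vectors are nonzero. Pulling back along a surjection $\ZZ_{\ge0}^r\to\Lambda$, we embed the poset $\USpec A$ into the poset of monomial ideals in $r$ variables. The latter has no infinite antichains \cite{Mac}. Having bounded height as well, $\USpec A$ is finite. By Theorem~\ref{T:Strat}, so is $\TSpec A$.

In both cases, $A$ is noetherian of countable dimension and hence satisfies the Nullstellensatz if $\kk$ is uncountable. Every point of the finite space $\USpec A$ is locally closed. The remaining assertions follow from Theorem~\ref{T:Rat}.
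\end{proof}

\subsection{Division rings of fractions}

\begin{proof}[Proof of Corollary~\ref{C:GK}]
Let $A\subseteq\cO$ be a right coideal subalgebra and let $\fm$ be the kernel of the counit $\varepsilon$ on $A$. Since $\varepsilon(u.f)=f(u)$, we have $\fm\by U=0$. Thus $J=\fm\by T$ lies in $\Omega_0$. This ideal is the kernel of the graded algebra map $A\to\kk[X]$ that sends $f\in A_\lambda$ to $\varepsilon(f)\lambda$. Hence $A/J\cong\kk[\Lambda]$ for a submonoid $\Lambda\subseteq X$.

Choose a descent $(s_1,\dots,s_l)$ from $J$. Iterating the embeddings of \S\ref{SS:Cauchon}, we embed all $A/J_j$, including $A$ itself, into
\[
\kk[\ZZ\Lambda][\theta_1^{\pm1};g_{s_1}]\cdots[\theta_l^{\pm1};g_{s_l}].
\]
This is a quantum torus whose parameters are powers of $q$. Its subalgebras are domains of finite Gelfand-Kirillov dimension and hence Ore domains \cite[Chapter 4]{KL}. By Proposition~\ref{P:Descent}(d), its division ring of fractions is $\Fract A$.
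\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} J.~Bell, K.~Casteels and S.~Launois, \emph{Primitive ideals in quantum Schubert cells: dimension of the strata}, Forum Math. \textbf{26} (2014).

\bibitem{BeG} J.~Bergen and P.~Grzeszczuk, \emph{Skew derivations and the nil and prime radicals}, Colloq. Math. \textbf{128} (2012).

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, Basel, 2002.

\bibitem{Cal} P.~Caldero, \emph{On the Gelfand-Kirillov conjecture for quantum algebras}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem{Cau} G.~Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003).

\bibitem{EL} S.~Evens and J.-H. Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{GL94} K.~R. Goodearl and E.~S. Letzter, \emph{Prime ideals in skew and $q$-skew polynomial rings}, Mem. Amer. Math. Soc. \textbf{109} (1994), no.~521.

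\bibitem{GL00} K.~R. Goodearl and E.~S. Letzter, \emph{The Dixmier-Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{Gor} M.~Gorelik, \emph{The prime and the primitive spectra of a quantum Bruhat cell translate}, J. Algebra \textbf{227} (2000).

\bibitem{HL} T.~J. Hodges and T.~Levasseur, \emph{Primitive ideals of $\mathbf{C}_q[SL(3)]$}, Comm. Math. Phys. \textbf{156} (1993).

\bibitem{Ja} J.~C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., Providence, 1996.

\bibitem{Jo} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, Berlin, 1995.

\bibitem{Jo95} A.~Joseph, \emph{Sur une conjecture de Feigin}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995).

\bibitem{Ka} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

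\bibitem{KP} V.~K. Kharchenko and A.~Z. Popov, \emph{Skew derivations of prime rings}, Comm. Algebra \textbf{20} (1992).

\bibitem{Kn} F.~Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. \textbf{70} (1995).

\bibitem{KL} G.~R. Krause and T.~H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised ed., Amer. Math. Soc., Providence, 2000.

\bibitem{L08} M.~Lorenz, \emph{Group actions and rational ideals}, Algebra Number Theory \textbf{2} (2008).

\bibitem{L09} M.~Lorenz, \emph{Algebraic group actions on noncommutative spectra}, Transform. Groups \textbf{14} (2009).

\bibitem{L14} M.~Lorenz, \emph{On the stratification of noncommutative prime spectra}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{LNY} M.~Lorenz, B.~Nguyen and R.~Yammine, \emph{Actions of cocommutative Hopf algebras}, arXiv:1907.06958.

\bibitem{Mac} D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. \textbf{129} (2001).

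\bibitem{Mo} S.~Montgomery, \emph{Biinvertible actions of Hopf algebras}, Israel J. Math. \textbf{83} (1993).

\bibitem{MS} E.~F. M\"uller and H.-J. Schneider, \emph{Quantum homogeneous spaces with faithfully flat module structures}, Israel J. Math. \textbf{111} (1999).

\bibitem{Pa} D.~S. Passman, \emph{Infinite crossed products}, Academic Press, Boston, 1989.

\bibitem{RS} R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990).

\bibitem{Sa} D.~J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984).

\bibitem{Ya10} M.~Yakimov, \emph{A classification of $H$-primes of quantum partial flag varieties}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{Ya14} M.~Yakimov, \emph{On the spectra of quantum groups}, Mem. Amer. Math. Soc. \textbf{229} (2014); arXiv:1106.3821.

\end{thebibliography}

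\end{document}
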